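\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Loc{{\mathrm{loc}}}
\newcommand\Mx{{\mathcal M}}
\newcommand\eps{\varepsilon}
\newcommand\Step[1]{\medskip\noindent{\bf Step~#1.}\quad}

\begin{document}

\title[Persistent singularities and arbitrary initial values]{Global solutions of the nonlinear heat equation with persistent singularities and arbitrary initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K91; secondary 35K58, 35A01, 35A02, 35A21}
\keywords{Nonlinear heat equation, sign-changing solutions, persistent singularities, global existence, nonuniqueness, energy space}

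\begin{abstract}
We consider $\partial_t u=\Delta u+|u|^\alpha u$ on $\R^N$, $N\ge3$, for any $\alpha>\frac2{N-2}$. We prove that there is $q_\star>\alpha+1$ such that every $u_0\in L^q(\R^N)$, $1<q<q_\star$, is the initial value of infinitely many global solutions in $C([0,\infty),L^q(\R^N))$. At every positive time, these solutions are unbounded on every open set. When $\alpha$ is large, the same is true in the energy space: every $u_0\in H^1\cap L^{\alpha+2}$, whatever its size or the sign of its energy, has infinitely many global solutions which are continuous into $H^1\cap L^{\alpha+2}$ and have a square integrable time derivative. Both results follow from a perturbation theorem which turns an approximate solution into an exact one, with no smallness condition on the error.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for
\begin{equation}\label{NLH}
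\partial_t u=\Delta u+|u|^\alpha u
\end{equation}
on $\R^N$, under the sole assumption
\begin{equation}\label{Hyp}
N\ge3,\qquad \alpha>\frac2{N-2}.
\end{equation}
By a solution we mean a function in $L^{\alpha+1}_\Loc$ which satisfies \eqref{NLH} in the sense of distributions. A function on $\R^N$ is \emph{singular at $x$} if it is essentially unbounded on every neighborhood of $x$.

Equation \eqref{NLH} is locally well-posed in $L^q$ for $q\ge\frac{N\alpha}2$, $q>1$ \cite{W,BC}, and its classical solutions blow up in finite time if their energy is negative \cite{Le}. For $q<\frac{N\alpha}2$, some nonnegative $u_0\in L^q$ have no nonnegative solution, even locally in time \cite{W}. Uniqueness is known to fail in that range if $\frac2N<\alpha<\frac4{N-2}$ \cite{HW} and, for special singular initial values, up to the Joseph--Lundgren exponent \cite{GHLL}. See \cite{NS,Te,To} for borderline cases.

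Cazenave, Dickstein, Naumkin and Weissler \cite{CDNW1,CDNW2} discovered that an initial value with no nonnegative solution may still have sign-changing solutions. Their initial values equal $\mu|x|^{-2/\alpha}$ near the origin, and $\alpha<\frac4{N-2}$. In \cite{CDNW3} they constructed local, sign-changing solutions whose singularity persists for positive time. There $\alpha<\alpha_0=4/(N-4+2\sqrt{N-1})$, and $u_0$ must coincide near the origin with the initial value of a radial stationary or self-similar solution. Positive solutions with a moving singularity had been obtained for the same exponents by Sato and Yanagida \cite{SY}. These works leave open whether an \emph{arbitrary} $u_0\in L^q$, $q<\frac{N\alpha}2$, has a solution in $C([0,T),L^q)$. That question goes back to \cite{W,BC} and is recorded as open in \cite{GHLL}.

Our aim is to show that, once persistent singularities are admitted, one can dispense with the upper bound on $\alpha$, with the special form of $u_0$, and with the restriction to short times. We start from the following perturbation result, in which $D=(\partial_t,\nabla)$.

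\begin{thrm}\label{T1}
Assume \eqref{Hyp}. There exists $\delta\in(0,1)$, depending only on $N$ and $\min\{\alpha,4\}$, with the following property. Set
\begin{equation}\label{qstar}
q_\star=\alpha+1+\frac{\delta\alpha}2 .
\end{equation}
Let $K\ge1$ and let $U,R$ be Lipschitz functions on $\R^{1+N}$ such that $|U|$, $|DU|$, $|R|$, $|DR|\le K$ and such that
\[
m(t)=|\{x\in\R^N;\ R(t,x)\ne0\}|
\]
is a bounded function of $t$. Then there is a solution $w$ of
\begin{equation}\label{Eqw}
\partial_tw-\Delta w=|U+w|^\alpha(U+w)-|U|^\alpha U-R
\end{equation}
in $\mathcal D'(\R^{1+N})$ which satisfies the following.
\begin{enumerate}[{\rm(i)}]
\item\label{T1a} If $1\le q<q_\star$, then $w\in C(\R,L^q)$ and $\|w(t)\|_{L^q}^q\le Cm(t)$. If $1\le r<\frac{q_\star}{\alpha+1}$, then $\partial_tw,\nabla^2w\in C(\R,L^r)$.
\item\label{T1b} If $q_\star>\alpha+2$, then $w\in C(\R,H^1)\cap C^1(\R,L^2)$ and $\|Dw(t)\|_{L^2}^2\le Cm(t)$.
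\item\label{T1c} $wR\ge0$, and $w=0$ where $R=0$. If $R(t,x)\neq0$, then $w(t)$ is singular at $x$.
\end{enumerate}
Here $C$ depends only on $N,\alpha,q,K$. Given $q<\alpha+1$, one can make $\sup_t\|w(t)\|_{L^q}$ as small as desired, at the cost of increasing $C$. If $U$ and $R$ do not depend on $t$, one can take $w$ independent of $t$.
\end{thrm}

\begin{rmrk}\label{Rem}
\begin{enumerate}[{\rm(i)}]
\item Wherever $R=\partial_tU-\Delta U-|U|^\alpha U$, the function $u=U+w$ solves \eqref{NLH}. Nothing requires $R$ to be small.
\item Since $\delta$ is the same for all $\alpha\ge4$, there is $\alpha_1=\alpha_1(N)\ge4$ such that $q_\star>\alpha+2$ for all $\alpha>\alpha_1$.
\item Assumption \eqref{Hyp} is sharp. If $\alpha\le\frac2{N-2}$ and $q>\alpha+1$, then $q>\frac{N\alpha}2$, and solutions in $C([0,T],L^q)$ are unique and regular. See \cite{W,BC} and \cite[Section~15]{QS}.
\item The linear growth of $q_\star$ in $\alpha$ is of the right order, because no admissible $q_\star$ can exceed $2(\alpha+1)$. Indeed, a compactly supported solution in $L^{2(\alpha+1)}(\R^{1+N})$ has $\partial_tu,\Delta u\in L^2$. It therefore satisfies the energy identity, which gives $\partial_tu=0$ and $u=0$.
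\end{enumerate}
\end{rmrk}

Our main results are the next two theorems.

\begin{thrm}\label{T2}
Assume \eqref{Hyp} and let $1<q<q_\star$. Every $u_0\in L^q(\R^N)$ is the initial value of infinitely many global solutions
\[
u\in C([0,\infty),L^q(\R^N))\cap L^{\alpha+1}_\Loc([0,\infty)\times\R^N)
\]
of \eqref{NLH}. For every $t>0$, $u(t)$ is singular at every point of $\R^N$. Moreover, $\|u(t)\|_{L^q}\to0$ as $t\to\infty$.
\end{thrm}

\begin{thrm}\label{T3}
Let $N\ge3$ and $\alpha>\alpha_1(N)$. Every $u_0\in H^1(\R^N)\cap L^{\alpha+2}(\R^N)$ is the initial value of infinitely many global solutions of \eqref{NLH} such that
\[
u\in C([0,\infty),H^1(\R^N)\cap L^{\alpha+2}(\R^N)),\qquad \partial_tu\in L^2((0,\infty)\times\R^N).
\]
They have the properties listed in Theorem~\ref{T2}, with $q=\alpha+2$.
\end{thrm}

If $u_0\ge0$ has no global nonnegative solution, these solutions necessarily change sign. Theorem~\ref{T3} applies in particular to smooth initial values of negative energy, whose classical solution blows up. For such $u_0$ our solutions do not satisfy the energy inequality, since $\|u(t)\|_{L^{\alpha+2}}\to0$. To our knowledge, both theorems are the first to give solutions for all initial values in a space of supercritical scaling. They also give nonuniqueness beyond the Joseph--Lundgren exponent.

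Theorem~\ref{T1} has some further direct consequences, which show that positivity does not restore uniqueness or regularity.

\begin{crllr}\label{Cor}
Assume \eqref{Hyp}.
\begin{enumerate}[{\rm(i)}]
\item\label{Ca} If $1\le q<\alpha+1$ and $T>0$, the solutions of \eqref{NLH} are dense in $C([0,T],L^q)$.
\item\label{Cb} Let $u_0\in C_c^\infty(\R^N)$, $u_0\ge0$, and let $T$ be less than the lifespan of its classical solution. Let $\mathcal O\subset(0,\infty)\times\R^N$ be an open set whose sections $\mathcal O_t$ have bounded measure. There is a solution $u\ge0$ with $u(0)=u_0$, belonging to $C([0,T],L^q)$ for $1\le q<q_\star$, such that $u(t)$ is singular exactly on $\overline{\mathcal O_t}$ for all $t\in[0,T]$. If $\alpha>\alpha_1$, then also $u\in C([0,T],H^1)$.
\item\label{Cc} If $\alpha>\alpha_1$, then on every smooth bounded domain $\Omega$ the equation $-\Delta u=u^{\alpha+1}$ has a positive solution in $H^1_0(\Omega)\cap L^{\alpha+2}(\Omega)$ which is singular at every point of $\Omega$.
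\end{enumerate}
\end{crllr}

Stationary solutions with large prescribed singular sets were built by Pacard \cite{P1} for $\alpha=\frac2{N-2}$ and by Chen and Lin \cite{CL} for $\frac2{N-2}<\alpha<\alpha_0$. Mazzeo and Pacard \cite{MP} treated singularities along submanifolds. Those solutions have infinite energy. The finite energy statements above are analogues of Rivi\`ere's everywhere discontinuous harmonic maps \cite{Ri}.

Let us explain the proof of Theorem~\ref{T1}. Unlike \cite{SY,CDNW3}, we do not linearize around a singular solution, so that Hardy's inequality plays no role. Suppose $R>0$, and regard $R$ as a density of mass. Adding to $U$ a nonnegative radial bump $z$ moves this mass from a ball to a smaller concentric ball, through the term $-\Delta z$. It also destroys some of the mass, through the nonlinear term. We repeat this operation at scales $d_n=L^{-n}$. At each step and in each region, either a fixed fraction of the mass is destroyed, or the mass becomes more concentrated, or the solution grows where the mass lies. Because $2+\frac2\alpha<N$, scaling prevents the last two events from occurring too often. Hence the mass decays like $d_n^\delta$. The energy of the $n$-th correction is at most of order $d_n^{\delta-2/\alpha}$. To reach the energy space we thus need $\delta$ to be independent of large $\alpha$. We obtain this by letting the $(\alpha+1)$-th power of the solution grow by at most a bounded factor at each step.

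Removing an error by ever more concentrated corrections is the idea of convex integration \cite{DS,BV}. See \cite{QZ} for a semilinear wave equation, and \cite{KN} for a related iteration in unique continuation. The alternative between loss of mass and concentration, measured by a fractional power of the density, is inspired by Bourgain's work on harmonic measure \cite{Bo}.

Our results have limits. The singularities are not isolated and have no prescribed profile, in contrast with those of \cite{SY,CDNW3}. The value of $\delta$ given by the proof is very small, so $\alpha_1$ is very large. We do not determine the best $q_\star$, and we do not prove Theorem~\ref{T3} for all $\alpha>\frac4{N-2}$. It is false for $\alpha\le\frac4{N-2}$, by the uniqueness theorem of \cite{BC}.

Section~\ref{S2} contains the building blocks and Section~\ref{S3} sets up the iteration. The decay of the error is established in Section~\ref{S4}. Theorem~\ref{T1} and Corollary~\ref{Cor} are proved in Section~\ref{S5}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S6}.

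\section{Elementary constructions}\label{S2}

We assume \eqref{Hyp} and write
\[
p=\alpha+1,\qquad F(s)=|s|^\alpha s,\qquad\theta=\frac2\alpha,\qquad\nu=2+\frac2{\min\{\alpha,4\}},
\]
so that $\theta p=2+\theta\le\nu<N$. We fix $0<\eps\le\frac1{2N}$, depending only on $N$ and $\nu$, such that
\begin{equation}\label{eps}
\nu_1:=(1+\eps)\nu+\eps<\frac{(1-5\eps)N}{1+2N\eps}.
\end{equation}
In Sections~\ref{S2}--\ref{S4}, the letters $C,c$ denote positive constants which depend \emph{only on $N$ and $\nu$}.

Let $B_r$ be the ball of radius $r$ centered at $0$. Fix a radial $\varphi\in C_c^\infty(B_1)$ with
\[
0\le\varphi\le1-\eps,\qquad\int\varphi\ge(1-2\eps)|B_1|,\qquad|\nabla\varphi|\le C\varphi^{1-\eps}.
\]
A high power of a cut-off function, multiplied by $1-\eps$, will do. Let $\Psi$ be the Newtonian potential of $\varphi$. For $0<\rho\le\frac14$ set
\[
\varphi_\rho=\rho^{-N}\varphi(\cdot/\rho),\qquad\psi_\rho=\rho^{2-N}\Psi(\cdot/\rho)-\Psi .
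\]

\begin{lmm}\label{Lpsi}
We have $\psi_\rho\in C_c^\infty(B_1)$, $-\Delta\psi_\rho=\varphi_\rho-\varphi$, and
\begin{gather*}
0\le\psi_\rho\le C\rho^{2-N},\qquad \psi_\rho\ge c\rho^{2-N}\ \text{ on }B_\rho,\\
|\nabla\psi_\rho|\le C(\rho^{-1}\psi_\rho+1)\le C\rho^{1-N}.
\end{gather*}
\end{lmm}

\begin{proof}
As a function of $r=|y|$, $\psi_\rho$ tends to $0$ at infinity and satisfies
\[
-N|B_1|r^{N-1}\psi_\rho'(r)=\int_{B_{r/\rho}}\varphi-\int_{B_r}\varphi .
\]
The right-hand side is nonnegative and at most $C\min\{1,(r/\rho)^N\}$. It vanishes for $r\ge r_0$, with some $r_0<1$, and it is at least $(1-2\eps-\frac18)|B_1|$ for $\rho\le r\le\frac12$. Hence $|\psi_\rho'|\le C(\rho+r)^{1-N}$ for all $r$, and $\psi_\rho\ge c(\rho+r)^{2-N}$ for $r\le\frac14$. The lemma follows.
\end{proof}

Next, fix disjoint open balls $B^1,\dots,B^J\subset(0,1)^N$ with $|B^j|\le\eps$ and $\sum|B^j|\ge1-\eps$. Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, $\chi=1$ on $[\frac1{4J},1-\frac1{4J}]$ and $|\chi'|\le C\chi^{1-\eps}$.

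A \emph{cube of size $d$} is a set $d(l+[0,1)^N)$ with $l\in\Z^N$. A \emph{cell of size $d$} is a cylinder
\[
\Gamma=d\Bigl[\Bigl(k+\frac jJ,\,k+1+\frac jJ\Bigr)\times(l+B^j)\Bigr],\qquad k\in\Z,\ l\in\Z^N,\ 1\le j\le J.
\]
Cells of the same size are disjoint. We write $B_\Gamma=B(x_\Gamma,a_\Gamma)$ for the base of $\Gamma$, so that $cd\le a_\Gamma\le d$, and we set $\chi_\Gamma(t)=\chi(\frac td-k-\frac jJ)$. The shifts $\frac jJ$ are there to give estimates at every time.

\begin{lmm}\label{Lcell}
Let $t\in\R$ and let $Q$ be a cube of size $d$. The cells of size $d$ with $B_\Gamma\subset Q$ and $\chi_\Gamma(t)=1$ satisfy $\sum|B_\Gamma|\ge(1-2\eps)|Q|$.
\end{lmm}

\begin{proof}
The distance from $\frac td-\frac jJ$ to $\Z$ is less than $\frac1{4J}$ for at most one $j$.
\end{proof}

\section{The setting for the iteration}\label{S3}

Let $U,R,K$ be as in Theorem~\ref{T1}. Given an integer $L$, we set
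\begin{gather*}
d_n=L^{-n},\qquad f_n=d_n^{1/N},\qquad\lambda=L^{-\frac1{1+2N\eps}},\\
W=(\log L)^2,\qquad\omega=e^{W/p}-1,\qquad\tau=e^{-W^2},\qquad\gamma=\tau^2 .
\end{gather*}
We shall take $L$ large \emph{depending only on $N$ and $\nu$}, and then a starting index $n_0$ large depending on $N$, $\alpha$ and $K$. Constants denoted by $C_L$ may depend on $N$, $\nu$ and $L$. We note that $\lambda L=\lambda^{-2N\eps}$ is a positive power of $L$. Also, for $c\le1\le C$,
\begin{equation}\label{omega}
p\omega\ge W,\quad p\min\{1,\omega\}\le2W,\quad(1+C\omega)^p\le e^{CW},\quad(1+c\omega)^p\ge e^{cW}.
\end{equation}

We construct functions $w_n$, $n\ge n_0$, starting from $w_{n_0}=0$. We write
\begin{equation}\label{Rn}
\begin{gathered}
u_n=U+w_n,\qquad v_n=K+|w_n|,\\
R_n=R+\partial_tw_n-\Delta w_n-F(u_n)+F(U).
\end{gathered}
\end{equation}
Thus $|u_n|\le v_n$, and $R_n$ is the error in \eqref{Eqw}. The following properties will be propagated.
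\begin{enumerate}[{\rm(P1)}]
\item $w_n$ is smooth with bounded derivatives, $w_nR\ge0$, and $w_n$ vanishes together with its derivatives where $R=0$. The function $R_n$ is locally Lipschitz, and $\operatorname{sign}R_n=\operatorname{sign}R$.
\item $p\,d_n^2|R_n|\le v_n$.
\item $p\,d_n|Dw_n|\le v_n$.
\item $d_n|DR_n|\le\frac\eps{4N}(|R_n|+f_n)$ a.e.
\item $p\,d_n^2v_n^\alpha\le\lambda^N$.
\end{enumerate}
They hold for $n=n_0$ if $n_0$ is large.

Let $E\subset\R^{1+N}$ be a convex set of diameter at most $Nd_n$, for instance a cell of size $d_n$. By (P3) and (P4), the oscillations on $E$ of $p\log v_n$ and of $\log(|R_n|+f_n)$ are at most $N$ and $\eps/4$. Therefore
\begin{equation}\label{osc}
\sup_Ev_n^p\le e^N\inf_Ev_n^p,\qquad
\sup_E|R_n|\le\begin{cases}(1+\eps)\inf_E|R_n|&\text{if }\inf_E|R_n|\ge f_n,\\2f_n&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $w_n$ has been constructed. For each cell $\Gamma$ of size $d_n$ we set
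\[
\mu_\Gamma=\inf_\Gamma|R_n|,\qquad v_\Gamma=\sup_\Gamma v_n .
\]
We call $\Gamma$ \emph{active} if $\mu_\Gamma\ge f_n$. In that case $R$ has a constant sign on $\Gamma$. An active cell is \emph{absorbing} if $p\,d_n^2v_\Gamma^\alpha\ge\tau$. We define
\begin{equation}\label{rho}
\rho_\Gamma=\begin{cases}\frac14&\text{if $\Gamma$ is absorbing,}\\[2pt]
\max\Bigl\{\lambda,\Bigl(\dfrac{\mu_\Gamma d_n^2}{\omega v_\Gamma}\Bigr)^{\frac1{N-2}}\Bigr\}&\text{otherwise.}\end{cases}
\end{equation}
By (P2) and \eqref{omega}, $\mu_\Gamma d_n^2/(\omega v_\Gamma)\le1/W$. Hence $\lambda\le\rho_\Gamma\le\frac14$ for $L$ large. We set $w_{n+1}=w_n+z_n$, where $z_n=0$ outside the active cells and
\begin{equation}\label{zn}
z_n(t,x)=(\operatorname{sign}R)\,\mu_\Gamma a_\Gamma^2\,\chi_\Gamma(t)\,\psi_{\rho_\Gamma}(y),\qquad y=\frac{x-x_\Gamma}{a_\Gamma},
\end{equation}
on an active cell $\Gamma$. We also set $G_n=F(u_{n+1})-F(u_n)$.

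The construction commutes with a change of sign of $(U,R)$, so it suffices to examine active cells on which $R>0$. On such a cell we drop the index $\Gamma$, write $d=d_n$ and $z=z_n$, and evaluate $\varphi$, $\varphi_\rho$, $\psi_\rho$ at $y$. Then $w_n\ge0$, $v_{n+1}=v_n+z$, $G_n\ge0$, and
\begin{equation}\label{Rnext}
R_{n+1}=R_n+\mu\chi(\varphi_\rho-\varphi)+\partial_tz-G_n .
\end{equation}

\begin{prpstn}\label{Pind}
If $L$ and $n_0$ are large, then {\rm(P1)--(P5)} hold for all $n\ge n_0$. Moreover, on every active cell of size $d_n$ on which $R>0$,
\begin{gather}
v_{n+1}^p\le e^{CW}v_n^p,\label{vup}\\
\mu\Bigl(\frac\eps2+\chi\varphi_\rho\Bigr)\le R_{n+1}\le\mu(2+\chi\varphi_\rho).\label{Rtwo}
\end{gather}
\end{prpstn}

\begin{proof}
Assume (P1)--(P5) at rank $n$. Outside the active cells nothing changes, and the properties at rank $n+1$ are weaker than those at rank $n$. Consider then an active cell on which $R>0$. By Lemma~\ref{Lpsi},
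\begin{equation}\label{zcrude}
z\le C\mu d^2\rho^{2-N},\qquad z+d|Dz|+d^2|D\partial_tz|\le C\lambda^{1-N}\mu d^2 .
\end{equation}

\Step1 Proof of \eqref{vup} and (P5). If the cell is absorbing, then $z\le C\mu d^2\le Cv_n/p$ by (P2). If it is not, then $z\le C\omega v_\Gamma$ by \eqref{rho}. Since $1/p\le\omega$ and $v_\Gamma\le Cv_n$, in both cases $z\le C\omega v_n$. We also have $z\le v_{n+1}$. Hence \eqref{omega} gives \eqref{vup} and
\begin{equation}\label{pz}
pz\le CWv_{n+1}.
\end{equation}
In an absorbing cell $v_{n+1}^\alpha\le(1+C/p)^\alpha v_n^\alpha\le Cv_n^\alpha$. In the other cells $pd^2v_{n+1}^\alpha\le e^{CW}\tau\le\lambda^N$ for $L$ large. Thus, in both cases,
\begin{equation}\label{Vnext}
p\,d^2v_{n+1}^\alpha\le C\lambda^N .
\end{equation}
Since $d_{n+1}=d/L$, (P5) follows.

\Step2 We show that
\begin{equation}\label{small}
|\partial_tz-G_n|+d|D(\partial_tz-G_n)|\le C\lambda\mu\le\frac\eps2\mu .
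\end{equation}
By \eqref{zcrude}, the terms involving $\partial_tz$ are at most $C_Ld\mu$, which is less than $\lambda\mu$ for $n_0$ large. By \eqref{zcrude} and \eqref{Vnext},
\[
G_n+dF'(u_{n+1})|Dz|\le p\,v_{n+1}^\alpha(z+d|Dz|)\le C\lambda\mu .
\]
It remains to estimate $X=d\,|F'(u_n+z)-F'(u_n)|\,|Du_n|$. For $n_0$ large, (P3) gives $d|Du_n|\le dK+v_n/p\le2v_n/p$.

If $\alpha\ge1$, the mean value theorem yields $X\le2\alpha v_{n+1}^\alpha z$. If $\alpha<1$ and $v_n\ge4K$, then $u_n\ge v_n-2K\ge v_n/2$, and the mean value theorem yields $X\le4\alpha v_n^\alpha z$. In both cases $X\le C\lambda\mu$, as above. Finally, suppose $\alpha<1$ and $v_n<4K$. Using $\mu\ge d^{1/N}$, we get
\[
X\le8Kz^\alpha\le C_LK(\mu d^2)^\alpha\le C_LKd^{2\alpha-\frac1N}\mu .
\]
This is less than $\lambda\mu$ for $n_0$ large, because $\alpha>2/N$. So \eqref{small} holds for $L$ large.

\Step3 Proof of \eqref{Rtwo}, (P1) and (P4). By \eqref{osc}, $\mu\le R_n\le(1+\eps)\mu$. Since $\varphi\le1-\eps$, \eqref{Rtwo} follows from \eqref{Rnext} and \eqref{small}. This gives (P1). Indeed, $z$ is compactly supported in the cell, and its derivatives are bounded independently of the cell because $\rho\ge\lambda$ and $R_n$ is bounded. Next, the inequalities satisfied by $\nabla\varphi$ and $\chi'$ imply
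\[
d|D(\chi\varphi_\rho)|\le C\rho^{-1-N\eps}(\chi\varphi_\rho)^{1-\eps}\le C\lambda^{-1-N\eps}(1+\chi\varphi_\rho).
\]
The other terms in $d|DR_{n+1}|$ are at most $C\mu$. Using \eqref{Rtwo}, we find
\[
d_{n+1}|DR_{n+1}|\le CL^{-1}\lambda^{-1-N\eps}R_{n+1}=C\lambda^{N\eps}R_{n+1},
\]
which gives (P4) for $L$ large.

\Step4 Proof of (P2) and (P3). By Lemma~\ref{Lpsi}, $\mu d^2\chi\varphi_\rho\le C\rho^{-2}z$. Hence \eqref{Rtwo}, (P2) and \eqref{pz} yield
\[
p\,d^2R_{n+1}\le2v_n+C\lambda^{-2}pz\le CW\lambda^{-2}v_{n+1}.
\]
In the same way,
\[
p\,d|\nabla z|\le C\rho^{-1}pz+Cp\mu d^2\le CW\lambda^{-1}v_{n+1}.
\]
Write $z=\chi h$, so that $ph\le C\lambda^{-N}v_n$ by (P2). Then
\[
p\,d|\partial_tz|\le Cp\chi^{1-\eps}h=C(pz)^{1-\eps}(ph)^\eps\le CW\lambda^{-N\eps}v_{n+1}\le CW\lambda^{-1}v_{n+1}.
\]
Since $W/(\lambda L)\to0$ as $L\to\infty$, (P2) and (P3) hold at rank $n+1$.
\end{proof}

We record three consequences. By (P5) and (P2),
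\begin{equation}\label{sup}
v_n^p\le d_n^{-2-\theta},\qquad|R_n|\le d_n^{-2-\theta}.
\end{equation}
By \eqref{zn},
\begin{equation}\label{zR}
|z_n|+d_n|Dz_n|+d_n^2|\nabla^2z_n|\le C_Ld_n^2|R_n| .
\end{equation}
Finally, $\varphi_\rho-\varphi$ has integral zero, and each cube of size $d_k$, $k\le n$, is a union of cubes of size $d_n$. So for any such cube $Q$ and any $t$, \eqref{Rnext} and \eqref{zR} give
\begin{equation}\label{mass}
\Bigl|\int_Q|R_{n+1}(t)|-\int_Q|R_n(t)|+\int_Q|G_n(t)|\Bigr|\le C_Ld_n\int_Q|R_n(t)| .
\end{equation}

\section{Decay of the error}\label{S4}

The key estimate is the following.

\begin{prpstn}\label{Pdec}
Let $L$ and $n_0$ be large, and set $\delta=\gamma\eps$. There is a constant $C'$, depending only on $N,\nu,K,n_0$, such that
\[
\|R_n(t)\|_{L^1}\le C'd_n^\delta\,m(t)\qquad\text{for all }n\ge n_0,\ t\in\R .
\]
\end{prpstn}

\begin{proof}
We fix $t$, omit it from the notation, and consider
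\[
\Phi_n=|R_n|^{1-\gamma}v_n^{-\gamma\eps p}.
\]
Let $Q$ be a cube of size $d=d_n$ and let $E=[t-d,t+d]\times\overline Q$. This set has diameter at most $Nd$ and contains every cell of size $d$ which meets $\{t\}\times Q$.

\Step1 The case $\inf_E|R_n|<f_n$. By \eqref{osc} and \eqref{Rtwo}, $|R_{n+1}|\le C_Lf_n$ on $Q$. Since $v_{n+1}\ge1$ and $\gamma\le\frac12$,
\begin{equation}\label{caseA}
\int_Q\Phi_{n+1}\le C_Ld_n^{\frac1{2N}}\,|Q\cap\{R\ne0\}| .
\end{equation}

In Steps 2--4 we assume $\inf_E|R_n|\ge f_n$, and we prove that
\begin{equation}\label{caseB}
\int_Q\Phi_{n+1}\le L^{-\gamma\nu_1}\int_Q\Phi_n .
\end{equation}

\Step2 Normalization. We may suppose $R>0$ on $E$. All the cells which meet $\{t\}\times Q$ are active. Set $\mu_0=\inf_ER_n$ and $v_0=\inf_Ev_n$. For $i=n,n+1$, set
\[
M_i=\int_QR_i,\qquad\ell_i=\log\frac{R_i}{\mu_0}+\eps p\log\frac{v_i}{v_0}.
\]
Then $\Phi_i=\Lambda R_ie^{-\gamma\ell_i}$, where $\Lambda=\mu_0^{-\gamma}v_0^{-\gamma\eps p}$. By \eqref{osc}, \eqref{vup} and \eqref{Rtwo}, we have on $Q$
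\begin{equation}\label{ell}
0\le\ell_n\le C,\qquad-C_0\le\ell_{n+1}\le CW,
\end{equation}
with $C_0=\log(2/\eps)$. In particular,
\begin{equation}\label{low}
\Lambda M_n\le e^{C\gamma}\int_Q\Phi_n .
\end{equation}
For $n_0$ large, \eqref{mass} gives
\begin{equation}\label{M}
M_{n+1}\le(1+\gamma)M_n-\int_QG_n .
\end{equation}
We denote by $\mathcal F$ the family of cells given by Lemma~\ref{Lcell}.

\Step3 Suppose that some $\Gamma\in\mathcal F$ is absorbing. Then $pd^2v_n^\alpha\ge c\tau$ on $\Gamma$, by \eqref{osc}. For $n_0$ large this forces $v_n\ge2Kp$. Hence $u_n\ge v_n-2K\ge(1-\frac1p)v_n$, and so $u_n^\alpha\ge v_n^\alpha/3$. It follows that
\[
G_n\ge pu_n^\alpha z_n\ge c\tau d^{-2}z_n\quad\text{on }\Gamma .
\]
Since $\rho_\Gamma=\frac14$ and $\chi_\Gamma(t)=1$, Lemma~\ref{Lpsi} yields $\int_QG_n\ge c\tau\mu_0|Q|\ge c\tau M_n$. Using \eqref{ell}--\eqref{M}, we obtain
\[
\int_Q\Phi_{n+1}\le\Lambda e^{C_0\gamma}M_{n+1}\le e^{C\gamma-c\tau}\int_Q\Phi_n .
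\]
Since $\gamma=\tau^2$ and $\tau\log L\to0$ as $L\to\infty$, \eqref{caseB} holds for $L$ large.

\Step4 Suppose that no cell of $\mathcal F$ is absorbing. We claim that, for each $\Gamma\in\mathcal F$,
\begin{equation}\label{gain}
\int_{B_\Gamma}\varphi_{\rho_\Gamma}(y)\,\ell_{n+1}\,dx\ge\Bigl[(1-2\eps)N\log\frac1\lambda-C\Bigr]|B_\Gamma| .
\end{equation}
If $\rho_\Gamma=\lambda$, then $\ell_{n+1}\ge\log\varphi_\lambda(y)$ by \eqref{Rtwo}, and \eqref{gain} follows from
\[
\int\varphi_\lambda\log\varphi_\lambda=N\log\frac1\lambda\int\varphi+\int\varphi\log\varphi .
\]
If $\rho_\Gamma>\lambda$, then $\mu_\Gamma d^2\rho_\Gamma^{2-N}=\omega v_\Gamma$. By Lemma~\ref{Lpsi}, $z_n\ge c\omega v_n$ on the support of $\varphi_{\rho_\Gamma}(y)$. On that set, \eqref{omega} shows that $\ell_{n+1}\ge c\eps W-C_0$. This exceeds $N\log\frac1\lambda$ for $L$ large, and \eqref{gain} follows again.

Now $\ell_{n+1}+C_0\ge0$ on $Q$, and $R_{n+1}\ge\mu_0\varphi_{\rho_\Gamma}(y)$ on $B_\Gamma$ for $\Gamma\in\mathcal F$. Moreover, $M_n\le(1+\eps)\mu_0|Q|$ and $(1-2\eps)^2\ge(1-5\eps)(1+\eps)$. Thus \eqref{gain}, \eqref{M} and Lemma~\ref{Lcell} give
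\[
\int_QR_{n+1}\ell_{n+1}\ge\mu_0\sum_{\Gamma\in\mathcal F}\int_{B_\Gamma}\varphi_{\rho_\Gamma}\ell_{n+1}-C_0M_{n+1}\ge\Bigl[(1-5\eps)N\log\frac1\lambda-C\Bigr]M_n .
\]
For $L$ large we have $\gamma\ell_{n+1}^2\le1$, by \eqref{ell}. Since $e^{-s}\le1-s+s^2$ for $|s|\le1$, it follows that $e^{-\gamma\ell_{n+1}}\le1+\gamma-\gamma\ell_{n+1}$. Therefore, by \eqref{M} and \eqref{low},
\begin{align*}
\int_Q\Phi_{n+1}&\le\Lambda M_n\Bigl[1+C\gamma-\gamma(1-5\eps)N\log\frac1\lambda\Bigr]\\
&\le e^{C\gamma}L^{-\gamma\frac{(1-5\eps)N}{1+2N\eps}}\int_Q\Phi_n .
\end{align*}
In view of \eqref{eps}, this proves \eqref{caseB} for $L$ large.

\Step5 Conclusion. We now fix $L$, so large that in addition $\gamma\nu_1<\frac1{2N}$. Let $I_n=\int_{\R^N}\Phi_n$. Summing \eqref{caseA} and \eqref{caseB} over all cubes, we get
\[
d_{n+1}^{-\gamma\nu_1}I_{n+1}\le d_n^{-\gamma\nu_1}I_n+C_Ld_n^{\frac1{2N}-\gamma\nu_1}m(t).
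\]
Since $I_{n_0}\le Km(t)$, it follows that $I_n\le C'd_n^{\gamma\nu_1}m(t)$. On the other hand, \eqref{sup} and $2+\theta\le\nu$ imply
\[
|R_n|=\Phi_n|R_n|^\gamma v_n^{\gamma\eps p}\le d_n^{-\gamma(1+\eps)\nu}\Phi_n .
\]
The result follows, because $\nu_1-(1+\eps)\nu=\eps$.
\end{proof}

\section{Proof of Theorem~\ref{T1} and Corollary~\ref{Cor}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
The number $\delta=\gamma\eps$ depends only on $N$ and $\nu$, as required. We take $n_0$ as in Sections~\ref{S3} and~\ref{S4}, depending only on $N$, $\alpha$, $K$.

\Step1 Convergence. By \eqref{zR} and \eqref{sup}, for $q,r\ge1$,
\begin{align}
\|z_n(t)\|_{L^q}^q&\le C_L^qd_n^{\theta(p-q)}\|R_n(t)\|_{L^1},\label{zq}\\
\|Dz_n(t)\|_{L^2}^2&\le C_Ld_n^{-\theta}\|R_n(t)\|_{L^1},\notag\\
\|\partial_tz_n(t)\|_{L^r}^r+\|\nabla^2z_n(t)\|_{L^r}^r&\le C_L^rd_n^{-\theta p(r-1)}\|R_n(t)\|_{L^1}.\notag
\end{align}
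By Proposition~\ref{Pdec}, the right-hand sides decay geometrically when, respectively, $q<q_\star$, $\theta<\delta$ and $pr<q_\star$. The condition $\theta<\delta$ is equivalent to $q_\star>\alpha+2$. By (P1) and the boundedness of $m$, each $w_n$ and its derivatives are continuous in $t$ with values in every $L^q$, $q<\infty$. Hence $w=\sum z_n$ satisfies \eqref{T1a} and \eqref{T1b}.

Since $w_n\to w$ in $L^\infty(\R,L^1\cap L^p)$ and $R_n\to0$ in $L^\infty(\R,L^1)$, we may pass to the limit in \eqref{Rn}. This gives \eqref{Eqw}.

\Step2 Proof of \eqref{T1c}. Each $z_n$ has the sign of $R$ and vanishes where $R=0$. So the same holds for $w$, and $|w_n|\le|w|$. Suppose that $R(t,x)>0$, say, and that $w(t)$ is essentially bounded near $x$. Choose a cube $Q$ of some size $d_k$ on which $R(t)>0$ and $w(t)$ is essentially bounded. The functions $u_n(t)$ are then uniformly bounded on $Q$. Hence $G_n\le C''z_n$ on $\{t\}\times Q$, with $C''$ independent of $n$. By \eqref{zR} and \eqref{mass}, after increasing $C''$,
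\[
\int_QR_{n+1}(t)\ge(1-C''d_n)\int_QR_n(t),\qquad n\ge\max\{k,n_0\}.
\]
These integrals are positive and $\sum d_n<\infty$, so they do not tend to $0$. This contradicts Proposition~\ref{Pdec}.

\Step3 The last two assertions. The index $n_0$ may be taken arbitrarily large, and \eqref{mass} then gives $\|R_n(t)\|_{L^1}\le2Km(t)$ for all $n\ge n_0$. If $q<p$, it follows from \eqref{zq} that $\sup_t\|w(t)\|_{L^q}\to0$ as $n_0\to\infty$.

If $U$ and $R$ do not depend on $t$, we use the cells $\R\times d(l+B^j)$ with $\chi_\Gamma\equiv1$. All the functions are then independent of $t$, so \eqref{osc} holds on these cells and on $E=\R\times\overline Q$. The proof is otherwise unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
\eqref{Ca} The restrictions of functions $U\in C_c^\infty(\R^{1+N})$ are dense in $C([0,T],L^q)$. For such $U$, the function $R=\partial_tU-\Delta U-F(U)$ is Lipschitz and compactly supported. Theorem~\ref{T1} gives solutions $U+w$ with $w$ arbitrarily small in $C([0,T],L^q)$.

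\eqref{Cb} Let $R=\sigma\min\{1,\operatorname{dist}(\cdot,\R^{1+N}\setminus\mathcal O)\}$. For $\sigma>0$ small, the problem $\partial_tU-\Delta U=F(U)+R$, $U(0)=u_0$, has a bounded solution $U\ge0$ on $[0,T]$. It is Lipschitz by Schauder's estimates, and it is continuous into $H^1$ and into every $L^q$, $q<\infty$. We extend it to $t<0$ by $U(0)$ and to $t>T$ by $U(T)$, and we apply Theorem~\ref{T1}. Since $R\ge0$ and $R(0)=0$, we have $w\ge0$ and $w(0)=0$. By Theorem~\ref{T1}~\eqref{T1c}, $u=U+w$ has the stated singular set.

\eqref{Cc} Let $R=\sigma\operatorname{dist}(\cdot,\R^N\setminus\Omega)$. For $\sigma>0$ small, the method of sub- and supersolutions gives a positive $U\in C^2(\overline\Omega)$ with $-\Delta U=U^p+R$ in $\Omega$ and $U=0$ on $\partial\Omega$. We extend $U$ by $0$ and apply Theorem~\ref{T1} with $w$ independent of $t$. Then $w\ge0$ belongs to $H^1\cap L^{\alpha+2}$ and vanishes outside $\Omega$, so $u=U+w$ has the required properties.
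\end{proof}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S6}

From now on, constants may depend on $N$, $\alpha$ and $q$. We first solve a damped equation, in which the damping acts only where $|U|$ is of order $t^{-1/\alpha}$. We then remove the damping by applying Theorem~\ref{T1} at every time scale.

The operator $\Mx f=\sup_{t>0}e^{t\Delta}|f|$ is dominated by the Hardy--Littlewood maximal function. It is therefore bounded on $L^q$ for $1<q\le\infty$.

\begin{lmm}\label{Lmax}
Let $f\ge0$ be measurable on $\R^N$, let $b>0$, and set $g(s)=\min\{f,bs^{-1/\alpha}\}^p$. Then $\int_0^\infty g(s)\,ds=p\,b^\alpha f$, and
\[
\int_0^te^{(t-s)\Delta}g(s)\,ds\le C\Mx\bigl(\min\{b^\alpha f,tf^p\}\bigr),\qquad t>0 .
\]
\end{lmm}

\begin{proof}
The identity is a direct computation. Let $f_t=\min\{b^\alpha f,tf^p\}$. Then $\int_0^tg\le pf_t$, and $sg(s)\le f_t$ for $s\le t$. For $s\le t/2$ we bound the kernel of $e^{(t-s)\Delta}$ by $2^{N/2}$ times that of $e^{t\Delta}$. For $s\ge t/2$ we use $g(s)\le2f_t/t$.
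\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We proceed in five steps.

\Step1 The damped equation. Let $(b_j)_{j\ge1}$ be a dense sequence of distinct points of $\R^N$, and let $O=\bigcup B(b_j,2^{-j})$. For $t>0$ we set $r(t)=e^{-t-1/t}$ and
\begin{gather*}
\kappa(t,x)=\sum_{j\ge1}\bigl(2^{-j}r(t)-|x-b_j|\bigr)_+^2,\\
\xi(t,x)=\log t+\frac18\tanh\frac{x_1}{\sqrt t},\qquad\zeta=\sin^2(\pi\xi).
\end{gather*}
Note that $0\le\kappa\le r(t)^21_O$. The term $\kappa$ will make the solution singular everywhere, and the factor $\zeta$ will split the error into pieces with disjoint supports. Given $A,\sigma>0$, consider
\begin{equation}\label{damp}
\begin{gathered}
\partial_tU-\Delta U=F(U)+R,\\
R=\zeta\Bigl[\sigma\kappa-\frac At(\operatorname{sign}U)\bigl(|U|-\sigma t^{-1/\alpha}\bigr)_+\Bigr].
\end{gathered}
\end{equation}
Let $\zeta_0(s)=\min_{|s'-s|\le1/8}\sin^2(\pi s')$, so that $\zeta\ge\zeta_0(\log t)$. Fix $A$ with $A\int_0^1\zeta_0>1+\frac1\alpha$. Then the linear equation
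\[
Y'=\Bigl(1+\frac1\alpha\Bigr)(1+Y)-A\zeta_0Y+\sup_{t>0}t^{1+\frac1\alpha}r(t)^2
\]
has a positive $1$-periodic solution $Y$. Suppose that $b:=\sigma(1+\max Y)\le1$, and set
\[
\overline U(t)=\sigma t^{-1/\alpha}(1+Y(\log t))\le bt^{-1/\alpha}.
\]
Since $\overline U^p\le\overline U/t$, one checks that $\overline U$ is a supersolution of \eqref{damp} and that $-\overline U$ is a subsolution.

Let $t_j=1/j$, and let $U_j$ be the solution of \eqref{damp} whose value at time $t_j$ is $u_0$ truncated at the levels $\pm\overline U(t_j)$. By comparison, $U_j$ exists for all $t\ge t_j$ and $|U_j|\le\overline U$.

\Step2 A majorant. The damping term has the sign opposite to that of $U_j$. So Kato's inequality gives
\[
|U_j(t)|\le e^{(t-t_j)\Delta}|u_0|+\int_{t_j}^te^{(t-s)\Delta}\bigl(|U_j|^p+\kappa\bigr)\,ds .
\]
Let $U_j^*=\sup_{t\ge t_j}|U_j(t)|$, which is bounded. By Lemma~\ref{Lmax},
\[
U_j^*\le\Mx u_0+\Mx1_O+C_1b^\alpha\Mx U_j^*,
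\]
where $C_1$ is independent of $\sigma$ and $j$. We fix $\sigma$ so small that $C_1b^\alpha$ times the norm of $\Mx$ on $L^q$ and on $L^\infty$ is at most $\frac12$. Iterating the inequality, as in \cite{Ru}, we obtain
\[
U_j^*\le H:=\sum_{k\ge0}(C_1b^\alpha)^k\bigl(\Mx^{k+1}u_0+\Mx^{k+1}1_O\bigr)\in L^q(\R^N).
\]

\Step3 The approximate solution. By parabolic regularity, a subsequence of $(U_j)$ converges locally uniformly to a classical solution $U$ of \eqref{damp} on $(0,\infty)\times\R^N$. It satisfies
\begin{equation}\label{Ubound}
|U|\le\min\{H,t^{-1/\alpha}\},\qquad|F(U)+R|\le C\min\{H,t^{-1/\alpha}\}^p+\kappa .
\end{equation}
The second inequality holds because $1/t\le\sigma^{-\alpha}|U|^\alpha$ wherever the damping is nonzero. The same bounds hold for the $U_j$, and $U_j(t_j)\to u_0$ in $L^q$. By Lemma~\ref{Lmax} and dominated convergence, we may pass to the limit in Duhamel's formula:
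\begin{equation}\label{Duh}
U(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}(F(U)+R)\,ds .
\end{equation}
The integral is bounded by $C\Mx(\min\{H,tH^p\})+t\Mx1_O$, which tends to $0$ in $L^q$ as $t\to0$. Together with \eqref{Ubound}, this shows that $U\in C([0,\infty),L^q)$, that $U(0)=u_0$, and that $\|U(t)\|_{L^q}\to0$ as $t\to\infty$. Moreover, $\int_0^\infty|U|^p\,dt\le pH\in L^1_\Loc(\R^N)$.

The measure $m(t)$ of $\{R(t)\ne0\}$ satisfies
\[
m(t)\le|\{H>\sigma t^{-1/\alpha}\}|+Cr(t)^N .
\]
Since $H\in L^q$, it follows that $m$ is locally bounded on $(0,\infty)$, and that
\begin{equation}\label{m}
t^{-q/\alpha}m(t)\to0\ \text{ as $t\to0$ and as $t\to\infty$},\qquad\int_0^\infty t^{-1-q/\alpha}m(t)\,dt<\infty .
\end{equation}

\Step4 Removal of the error. For $k\in\Z$, let $R^k=R\,1_{\{k<\xi<k+1\}}$, so that $R=\sum R^k$. Set
\[
\widetilde U^k(t,x)=e^{k/\alpha}U(e^kt,e^{k/2}x),\qquad\widetilde R^k(t,x)=e^{kp/\alpha}R^k(e^kt,e^{k/2}x).
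\]
The function $\widetilde R^k$ vanishes unless $e^{-1/8}<t<e^{9/8}$. The factor $\zeta$ is invariant under this rescaling. For $\frac14\le t\le5$, the rescaled versions of $\kappa$ are bounded and Lipschitz uniformly in $k$, because $r$ and $r'$ decay faster than any power at $0$ and at $\infty$. On that interval $\widetilde U^k$ is uniformly bounded, by \eqref{Ubound}. Interior parabolic estimates then bound $D\widetilde U^k$ on $[\frac12,4]\times\R^N$, uniformly in $k$. Since $\zeta$ vanishes where $\xi\in\Z$, the functions $\widetilde R^k$ are also uniformly bounded and Lipschitz.

We extend $\widetilde U^k$ outside $[\frac12,4]$ by its values at the endpoints. Theorem~\ref{T1} then applies to $(\widetilde U^k,\widetilde R^k)$, with $K$ independent of $k$. Scaling back, we obtain functions $w^k$ which vanish where $R^k=0$ and satisfy
\[
\partial_tw^k-\Delta w^k=F(U+w^k)-F(U)-R^k .
\]
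Let $w=\sum w^k$. The sum is locally finite in $t>0$, and at each point at most one term is nonzero. Hence $F(U+w)-F(U)=\sum[F(U+w^k)-F(U)]$, and $u=U+w$ solves \eqref{NLH} on $(0,\infty)\times\R^N$.

By Theorem~\ref{T1}~\eqref{T1a} and scaling, for $1\le s<q_\star$ we have $w\in C((0,\infty),L^s)$ and
\begin{equation}\label{ws}
\|w(t)\|_{L^s}^s\le C_st^{-s/\alpha}m(t).
\end{equation}
Taking $s=q$ and using \eqref{m}, we see that $\|w(t)\|_{L^q}\to0$ as $t\to0$ and as $t\to\infty$. Taking $s=p$, we get
\[
\int_0^1\|w(t)\|_{L^p}^p\,dt\le C\int_0^1t^{-1-1/\alpha}m(t)\,dt<\infty .
\]
Thus $u$ belongs to the stated spaces, $u(0)=u_0$, and $\|u(t)\|_{L^q}\to0$ as $t\to\infty$.

\Step5 Singularities and nonuniqueness. Fix $t>0$. We claim that $\{R(t)\neq0\}$ is dense. The zero set of $\zeta(t)$ is empty or a hyperplane. If the claim fails, the bracket in \eqref{damp} therefore vanishes on a ball, and this ball contains some $b_j$. Since $\kappa(t,b_j)>0$, we have $U(t)>\sigma t^{-1/\alpha}$ near $b_j$. So $\kappa(t)$ is of class $C^1$ near $b_j$. But the $j$-th term of the series defining $\kappa(t)$ is not differentiable at $b_j$. The sum of the other terms is differentiable there, because each of them is and their Lipschitz constants are summable. This contradiction proves the claim.

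The function $U(t)$ is bounded. By the claim and Theorem~\ref{T1}~\eqref{T1c}, $u(t)$ is singular on a dense set, hence everywhere. Finally, $w^0\ne0$, and Theorem~\ref{T1} allows us to make $w^0$ arbitrarily small in $L^\infty(\R,L^1)$ while keeping the other $w^k$ fixed. This produces infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $\alpha>\alpha_1$, we may take $q=\alpha+2$ in the preceding proof. As $2p-\alpha=q$, \eqref{Ubound} gives
\[
\int_0^\infty\!\!\int_{\R^N}|F(U)+R|^2\le C\int_{\R^N}H^q+C<\infty .
\]
Since $u_0\in H^1$, it follows from \eqref{Duh} and the energy estimate for the linear heat equation that $U\in C([0,\infty),H^1)$ and $\partial_tU\in L^2((0,\infty)\times\R^N)$.

By Theorem~\ref{T1}~\eqref{T1b} and scaling, $w\in C((0,\infty),H^1)\cap C^1((0,\infty),L^2)$ and
\[
\|\nabla w(t)\|_{L^2}^2+t\|\partial_tw(t)\|_{L^2}^2\le Ct^{-1-2/\alpha}m(t)=Ct^{-q/\alpha}m(t).
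\]
Combining this with \eqref{ws} for $s=2$ and with \eqref{m}, we conclude that $w(t)\to0$ in $H^1$ as $t\to0$, and that $\partial_tw\in L^2((0,\infty)\times\R^N)$. Hence $u=U+w$ has all the required properties.
\end{proof}

\end{document}
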